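\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\f}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fs}{F^{\rm sep}}
\renewcommand{\P}{\mathbb{P}}

\title[Conic bundles with large discriminant]{On the unirationality of 3-fold conic bundles with large discriminant in positive characteristic}
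\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In characteristic zero no rationally connected variety is known to be non unirational. The classical candidates are the 3-fold conic bundles $\pi:T\to W$ over a rational surface with a large discriminant curve $\Delta$. Iskovskikh conjectured that a sufficiently general one is not unirational, see \cite{DJR} and \cite[Section 14.2]{Pr}.

The positive results concern small discriminants. Mella \cite{Me} used the theorem of Graber, Harris and Starr to prove unirationality when $\Delta$ meets a ruling of $W$ in at most $7$ points. Koll\'ar and Mella \cite{KM} then proved that, over any field of characteristic $\neq 2$, a conic bundle surface with a rational point and at most $7$ singular fibers is unirational. Over the plane these results reach smooth discriminants of degree $8$.

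We show that in positive characteristic the bound on the number of singular fibers can be dropped altogether, and replaced by a condition on their position. The argument works for Severi--Brauer bundles of any dimension, see Definition~\ref{def:sb}. The ground field $k$ is algebraically closed of characteristic $p>0$, and $\Fb\subseteq k$ is the algebraic closure of the prime field.

\begin{thm}\label{thm:main}
Let $W$ be a smooth projective surface with a base point free pencil of smooth rational curves, with generic member $\P^1_K$, where $K=k(s)$. Let $\Delta\subset W$ be a curve and $B\subset\P^1(\overline K)$ the finite set that it cuts on the generic member. Assume that one of the following holds:
\begin{itemize}
\item[(a)] some element of $\PGL_2(\overline K)$ carries $B$ into $\P^1(\Fb)$,
\item[(b)] there are $u\in K$ and a coordinate on $\P^1_K$ in which
$$B\subset\{\alpha+\beta u\mid \alpha,\beta\in\Fb\}\cup\{\infty\}.$$
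\end{itemize}
Then every Severi--Brauer bundle $\pi:T\to W$ degenerating along $\Delta$ is unirational. In particular this holds for every such conic bundle.

In case {\rm (a)}, if the points of $B$ are separable over $K$ and the Brauer class of $\pi$ has order prime to $p$, then $T$ is separably unirational.
\end{thm}

There is no restriction on the cardinality of $B$, on the components of $\Delta$ that lie in members of the pencil, or on the cover of $\Delta$ defined by $\pi$. Over the plane we obtain the following.

\begin{cor}\label{cor:plane}
Let $\pi:T\to\P^2$ be a conic bundle, or any Severi--Brauer bundle, degenerating along $\Delta$. Assume that one of the following holds:
\begin{itemize}
\item[-] $\Delta$ is a union of any number of lines defined over $\Fb$,
\item[-] $\Delta$ has equation $z^e g(x,y)=f(x,y)$, where $e\geq1$ and $f,g$ are nonzero forms over $k$; for instance, $\Delta$ is a Fermat curve of any degree.
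\end{itemize}
Then $T$ is unirational.
\end{cor}

Thus over $\Fb$ a conic bundle whose discriminant is a line arrangement is always unirational. The second case includes smooth curves of every degree.

\begin{cor}\label{cor:smooth}
Let $p\neq2$ and $d\geq 6$. There are smooth plane curves $\Delta$ of degree $d$ such that every standard conic bundle over $\P^2$ with discriminant $\Delta$ is separably unirational and not rational.
\end{cor}

There is also a consequence for complex conic bundles.

\begin{cor}\label{cor:reduction}
Let $T\to\P^2_{\mathbb C}$ be a standard conic bundle whose discriminant is a union of lines or a curve $z^d=f(x,y)$. Then it has a model over a finitely generated subring of $\mathbb C$ whose geometric fibers over all closed points are unirational.
\end{cor}

Let us compare this with earlier work beyond seven singular fibers. Special conic bundles with eight singular fibers are treated by Mestre \cite{Mes} and by Casarotti, Gammelgaard and Massarenti \cite{CGM}. Massarenti and Mella \cite{MM} construct unirational conic bundles with discriminant of arbitrarily high degree, from equations chosen to contain a unirational multisection. Here the curve $\Delta$ is given in advance and all conic bundles on it are covered. As far as we know, no smooth plane curve of large degree was known to have this property in any characteristic other than $2$. For conic bundle surfaces, results with any number of singular fibers are known over local and other large fields, \cite{Ya} \cite{Ko}, and in some cases over quasi-finite fields, \cite{Bou}. They do not apply to $k(s)$. In the opposite direction, Diller, Ji and Riedl \cite{DJR} show that a complex standard conic bundle over $\P^2$ with very general discriminant of degree at least $18$ has no rational bisection.

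We do not settle the case of a general discriminant, in any characteristic. Our constructions use the Frobenius map and give no unirational parametrization over $\mathbb C$, so Iskovskikh's conjecture remains open.

Here is the idea of the proof. We look for a change of variable $t=\f(z)$ on the generic member of the pencil that kills the Brauer class of $\pi$, as in \cite{Mes} and \cite[Chapter II, Appendix]{Se}. This happens when every point of $\f^{-1}(B)$ has a large enough field of definition. The model case is the following. Let $q$ be odd, $a\in K^*$, $c\in K\setminus\F_q$, and $P(X)=X^q-aX$. Since $P$ is $\F_q$-linear,
\begin{equation}\label{eq:model}
\frac{P(cz)}{P(z)}-b=\frac{P\bigl((c-b)z\bigr)}{P(z)}\qquad\text{for all } b\in\F_q .
\end{equation}
Hence $a$ is a square at every point of $q$ different fibers at once. This is a form of the identity $(c-b)(c^q-b)=(c-b)^{q+1}$, which gives the exceptional solutions of B\"uchi's problem in characteristic $p$, see \cite{PPV}.

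Two further steps are needed. To kill arbitrary residues we replace $X^q-aX$ by an additive polynomial on whose roots the relevant Galois elements have no eigenvector. Its existence comes from Tsen's theorem and a construction of Malestein and Putman \cite{MP}. To treat case (b), where the moduli of $B$ vary, we work on the algebraic group $P(v_1)=uP(v_0)$ and evaluate $P$ on the non linear function $v_1^2/v_0$.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:reduction} reduces unirationality to a statement on fields of definition. Section~\ref{sec:additive} constructs the additive polynomial, and Section~\ref{sec:proof} proves the theorem and its corollaries.

\section{Notation and conventions}\label{sec:notation}

The letter $q$ always denotes a power of $p$, and $\F_q\subset\Fb$ is the field with $q$ elements. A variety is unirational, respectively separably unirational, if it receives a dominant, respectively dominant and separable, rational map from a projective space.

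\begin{definition}\label{def:sb}
Let $W$ be a smooth surface and $\Delta\subset W$ a curve. A \emph{Severi--Brauer bundle degenerating along} $\Delta$ is a morphism $\pi:T\to W$ from an integral variety that is an \'etale locally trivial $\P^n$-bundle away from $\Delta$ and from finitely many points. Its \emph{Brauer class} is the class $\xi\in\Br(k(W))$ of the generic fiber. For $n=1$ we speak of a \emph{conic bundle}.
\end{definition}

A standard conic bundle is a flat projective morphism of smooth varieties, of relative Picard number one, whose fibers are plane conics. For $p\neq2$ it is a conic bundle in the above sense, degenerating along its discriminant.

\begin{convention}\label{con:F}
From now on $F$ is either $K=k(s)$ or its perfect closure $\bigcup_n k(s^{1/p^n})$, and $\G=\Gal(\Fs/F)$. By Tsen's theorem $F$ has dimension $\leq1$, \cite[II.3]{Se}. We use two consequences:
\begin{itemize}
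\item[-] $\Br(F)=0$,
\item[-] $\G$ is projective: if $\Gamma\to G$ is a surjection of finite groups, then every continuous homomorphism $\G\to G$ lifts to $\Gamma$, \cite[I.5.9]{Se}.
\end{itemize}
Note that $F$ is infinite and that $\G$ acts trivially on $\Fb\subset F$.
\end{convention}

\begin{definition}\label{def:good}
Let $L/F$ be a finite Galois extension and $m$ a positive integer prime to $p$. An element of $\G$ is \emph{$(L,m)$-harmless} if its image in $\Gal(L/F)$ has order prime to $m$. A point of $\P^1(\overline F)$ is \emph{$(L,m)$-good} if it is separable over $F$ and every element of $\G$ that fixes it is $(L,m)$-harmless.

A finite $\G$-stable set $B\subset\P^1(\Fs)$ satisfies condition $(\dag)$ if, for all $L$ and $m$ as above, there is a non constant $F$-morphism $\f:\P^1\to\P^1$ such that every point of $\f^{-1}(B)$ is $(L,m)$-good.
\end{definition}

We recall the facts on residues that we need, see \cite[Part I, \S\S7--9]{GMS}. Let $m$ be prime to $p$. A class $\xi\in\Br(F(t))$ killed by $m$ has a residue $\partial_b\xi\in H^1(F(b),\Z/m)$ at each closed point $b\in\P^1_F$. The residue is zero wherever $\xi$ extends to an Azumaya algebra. Moreover:
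\begin{itemize}
\item[(R1)] If $\f:\P^1_F\to\P^1_F$ is non constant and $\f(z)=b$, then $\partial_z(\f^*\xi)$ is the restriction of $\partial_b\xi$ to $F(z)$ multiplied by the ramification index.
\item[(R2)] If all residues of $\xi$ vanish, then $\xi$ comes from $\Br(F)$.
\end{itemize}

\section{From unirationality to fields of definition}\label{sec:reduction}

The following proposition combines Enriques' criterion with a residue computation.

\begin{pro}\label{pro:reduction}
Let $W$, $\Delta$ and $B$ be as in the first two sentences of Theorem~\ref{thm:main}, and let $\pi:T\to W$ be a Severi--Brauer bundle degenerating along $\Delta$.
\begin{itemize}
\item[i)] If $B$ satisfies $(\dag)$ over the perfect closure of $K$, then $T$ is unirational.
\item[ii)] If $B$ consists of separable points and satisfies $(\dag)$ over $K$ with separable maps $\f$, and the Brauer class of $\pi$ has order prime to $p$, then $T$ is separably unirational.
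\end{itemize}
\end{pro}

\begin{proof}
Let $F$ be the perfect closure of $K$ in case i), and $F=K$ in case ii). Write $k(W)=K(t)$. Decompose the Brauer class as $\xi=\xi'+\xi''$, where $\xi'$ has order $m$ prime to $p$ and $\xi''$ has order a power of $p$. The class $\xi'$ is a multiple of $\xi$, so its image in $\Br(F(t))$ has no residue outside $B$.

For $b\in B$ the residue of $\xi'$ is a character
$$\chi_b:\Gal(\Fs/F(b))\longrightarrow\Z/m .$$
Choose a finite Galois extension $L/F$ that contains all the fields $F(b)$ and all the cyclic extensions defined by the $\chi_b$. Let $\f$ be given by $(\dag)$ for $L$ and $m$.

Suppose that $\f(z_0)=b\in B$ and that $g\in\G$ fixes $z_0$. The order of $\chi_b(g)$ divides $m$. It also divides the order of $g$ in $\Gal(L/F)$, which is prime to $m$. Hence $\chi_b(g)=0$, that is, $\chi_b$ restricts to zero on $F(z_0)$. By (R1) the class $\f^*\xi'$ has no residues. By (R2) and the vanishing of $\Br(F)$ it is zero in $\Br(F(z))$.

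Both $\f$ and the equality $\f^*\xi'=0$ are defined over $k(s^{1/p^n})$ for some $n$, with $n=0$ in case ii). So $\xi'$ is split by the finite extension $E=k(s^{1/p^n},z)$ of $k(W)$ given by $t=\f(z)$.

The Frobenius map identifies $E^{1/p}$ with $E$. Under this identification the restriction $\Br(E)\to\Br(E^{1/p})$ is induced by $x\mapsto x^p$ on $(E^{\rm sep})^*$, so it is multiplication by $p$. Therefore $\xi$ is split by $E^{1/p^j}$ for some $j$, with $j=0$ in case ii). This field is purely transcendental over $k$.

We have found a dominant rational map $\P^2\dashrightarrow W$, separable in case ii), that splits the generic fiber of $\pi$. The pull back of $T$ is birational to the product of $\P^2$ and a projective space. It dominates $T$, and does so separably in case ii).
\end{proof}

For conic bundles in characteristic $2$ the Frobenius step alone proves unirationality. Thus for conic bundles the content of Theorem~\ref{thm:main} is in odd characteristic.

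\section{From finite groups to additive polynomials}\label{sec:additive}

In this section we construct an additive polynomial whose nonzero roots are all good, in a strong sense. We start with a statement on finite groups. Step 2 of its proof is the construction of Malestein and Putman \cite[Section 2]{MP}, which we repeat because we need the order of the eigenvalues. Related results are due to Scoppola \cite{Sc} for groups of prime power order and to Klukowski \cite{Kl} for solvable groups.

\begin{lem}\label{lem:group}
Let $G$ be a finite group, $m$ a positive integer prime to $p$, and $q$ a power of $p$. There are a surjection of finite groups $\Gamma\to G$ and a nonzero finite dimensional $\F_q$-representation $M$ of $\Gamma$ with the following property. If $\gamma\in\Gamma$ satisfies $\gamma w\in\F_q w$ for some nonzero $w\in M$, then the image of $\gamma$ in $G$ has order prime to $m$.
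\end{lem}

\begin{proof}
We may assume $m>1$. Write $G=\Phi/R$, with $\Phi$ free of finite positive rank. Then $R$ is free on finitely many generators $r_1,\ldots,r_n$. For a prime $\ell$ dividing $m$ put $R_\ell=R^\ell[R,R]$. This is a normal subgroup of $\Phi$, and $R/R_\ell=\F_\ell^{\,n}$.

\smallskip\noindent{\it Step 1. If the image of $g\in\Phi$ in $G$ has order $N$ divisible by $\ell$, then $g^N\in R\setminus R_\ell$.}

The subgroup $\Phi'=\langle g,R\rangle$ is free. Hence the homomorphism $\Phi'\to\Phi'/R\cong\Z/N$ with $g\mapsto1$ lifts to a homomorphism $\tau:\Phi'\to\Z$. We have $\tau(R)\subseteq N\Z$, and so $\tau(R_\ell)\subseteq\ell N\Z$. On the other hand $\tau(g)\equiv1\pmod N$, so $\ell$ does not divide $\tau(g)$. Thus $\tau(g^N)=N\tau(g)\notin\ell N\Z$.

\smallskip\noindent{\it Step 2. There is a nonzero finite dimensional $\Fb$-representation $U_\ell$ of $R$, with image a finite $\ell$-group, on which all eigenvalues of all elements of $R\setminus R_\ell$ have order greater than $q$.}

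Fix a power $e$ of $\ell$ with $e\geq\max(n,q)$. Let $A=A_0\oplus\cdots\oplus A_e$ be the free associative $\F_\ell$-algebra on $X_1,\ldots,X_n$ modulo the words of length greater than $e$. The elements with constant term $1$ form a finite $\ell$-group $S$. The subgroup $C=1+A_e$ is central in $S$, and it is isomorphic to the additive group $A_e$.

Restrict the norm of $\F_{\ell^e}/\F_\ell$ to a subspace of dimension $n$. This gives a homogeneous polynomial $\nu(a_1,\ldots,a_n)$ of degree $e$ with no zero in $\F_\ell^{\,n}\setminus\{0\}$. Define a linear map $\psi:A_e\to\F_\ell$ by sending each word $X_1^{e_1}\cdots X_n^{e_n}$ to the coefficient of $a_1^{e_1}\cdots a_n^{e_n}$ in $\nu$, and all other words to zero. Then
$$\psi\bigl((a_1X_1+\cdots+a_nX_n)^e\bigr)=\nu(a_1,\ldots,a_n).$$
Let $\zeta\in\Fb$ be a primitive $\ell$-th root of unity. Let $U_\ell$ be the representation of $S$ induced from the character $1+x\mapsto\zeta^{\psi(x)}$ of $C$. Since $C$ is central, it acts on $U_\ell$ by scalars through this character. Let $R$ act on $U_\ell$ by $r_i\mapsto1+X_i$.

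Take $r\in R$ with class $a\neq0$ in $\F_\ell^{\,n}$. Its image in $S$ is $1+x$, where $x$ has linear part $\sum a_iX_i$. As $e$ is a power of $\ell$,
$$(1+x)^e=1+x^e=1+\Bigl(\sum a_iX_i\Bigr)^e .$$
So $r^e$ acts as the scalar $\zeta^{\nu(a)}\neq1$. Every eigenvalue of $r$ therefore has order $\ell e>q$.

\smallskip\noindent{\it Step 3. Conclusion.}

Let $U=\bigotimes_{\ell\mid m}U_\ell$. An eigenvalue of $r\in R$ on $U$ is a product of eigenvalues on the factors, and these have pairwise coprime orders. Hence, if $r\notin R_\ell$ for some $\ell$, all its eigenvalues on $U$ have order greater than $q$. The same holds on $\Ind_R^\Phi U$. Indeed its restriction to $R$ is a direct sum of $\Phi$-conjugates of $U$, and $R\setminus R_\ell$ is stable under conjugation by $\Phi$.

Suppose that the order $N$ of $g\in\Phi$ in $G$ is not prime to $m$. By Step 1 no eigenvalue of $g^N$ on $\Ind_R^\Phi U$ lies in $\F_q$. Then no eigenvalue of $g$ does.

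Since $\Phi$ is finitely generated, $\Ind_R^\Phi U$ has a model over a finite extension of $\F_q$. Let $M$ be this model, regarded as an $\F_q$-vector space, and let $\Gamma$ be the image of $\Phi$ in $G\times\GL(M)$.
\end{proof}

\begin{pro}\label{pro:additive}
Fix $L$ and $m$ as in Definition~\ref{def:good}, and a power $q$ of $p$. There is a polynomial
$$P(X)=\lambda_0X+\lambda_1X^q+\cdots+\lambda_{r-1}X^{q^{r-1}}+X^{q^r}\in F[X],\qquad \lambda_0\neq0,\quad r\geq1,$$
whose set of roots $V\subset\Fs$ has the following property:
\begin{equation}\label{eq:key}
\text{if } g\in\G,\ w\in V\setminus\{0\} \text{ and } g(w)\in\F_qw, \text{ then $g$ is $(L,m)$-harmless.}
\end{equation}
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:group} to $G=\Gal(L/F)$. By Convention~\ref{con:F} the map $\G\to G$ lifts to $\Gamma$. This makes $M$ a continuous $\F_q[\G]$-module in which only harmless elements have an eigenvector.

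The group $\G$ acts semilinearly on the $\Fs$-vector space $\Hom_{\F_q}(M,\Fs)$. By Hilbert's Theorem 90 this space is spanned by the $F$-subspace $H$ of equivariant maps. Hence, for each nonzero $w\in M$, the maps in $H$ that vanish at $w$ form a proper $F$-subspace. Since $F$ is infinite and $M$ is finite, some element of $H$ is injective.

Let $V\subset\Fs$ be its image. It is a $\G$-stable $\F_q$-subspace that satisfies~(\ref{eq:key}). Then $P(X)=\prod_{w\in V}(X-w)$ is a separable $\F_q$-linear polynomial with coefficients in $F$, and so it has the stated form.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We verify condition $(\dag)$ in the two cases of the theorem. In case (a) the points of $B$ need not be rational over $F$, so we need a twisted version of~(\ref{eq:model}).

\begin{lem}\label{lem:form}
Let $B\subset\P^1(\Fs)$ be a finite $\G$-stable set with at least three points. Assume that some element of $\PGL_2(\overline F)$ carries $B$ into $\P^1(\F_q)$. Then there is a basis $l_0,l_1$ of the linear forms on $(\Fs)^2$ such that $E=\F_ql_0+\F_ql_1$ is $\G$-stable and every point of $B$ is the zero of a nonzero element of $E$.
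\end{lem}

\begin{proof}
The given projectivity sends three points of $\P^1(\Fs)$ to points of $\P^1(\Fs)$, so it is defined over $\Fs$. The rows of a matrix representing it span an $\F_q$-space $E_0$ that has all the required properties except possibly $\G$-stability.

Such a space is unique up to a scalar. Indeed, fix distinct $b_1,b_2,b_3\in B$. The space has an $\F_q$-basis $l,l'$ such that $l$, $l'$, $l+l'$ vanish at $b_1$, $b_2$, $b_3$ respectively, and these conditions determine $(l,l')$ up to a common factor.

Since $B$ is $\G$-stable, it follows that $g(E_0)=c_gE_0$ for each $g\in\G$, with $c_g\in(\Fs)^*$ unique modulo $\F_q^*$. Then $g\mapsto c_g^{q-1}$ is a continuous cocycle. By Hilbert's Theorem 90 there is $\theta\in(\Fs)^*$ with $c_g^{q-1}=\theta/g(\theta)$ for all $g$. Choose $\eta\in\Fs$ with $\eta^{q-1}=\theta$. Then $g(\eta)c_g/\eta\in\F_q^*$ for all $g$, so $E=\eta E_0$ is $\G$-stable.
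\end{proof}

\begin{pro}\label{pro:constant}
Let $B\subset\P^1(\Fs)$ be a finite $\G$-stable set that some element of $\PGL_2(\overline F)$ carries into $\P^1(\Fb)$. Then $B$ satisfies $(\dag)$, with separable maps $\f$.
\end{pro}

\begin{proof}
If $B$ has fewer than three points, add $F$-rational points until it has three. The hypothesis is preserved. Choose $q$ and $E=\F_ql_0+\F_ql_1$ as in Lemma~\ref{lem:form}. Given $L$ and $m$, take $P$ and $V$ from Proposition~\ref{pro:additive}.

The set $\{\rho\in\Fs\mid\rho V\subseteq V\}$ is finite and contains $\F_q$. Since $F$ is infinite, there is $c\in F^2$ such that $l_0(c)\neq0$ and $l_1(c)/l_0(c)$ is not in this set. In particular $l(c)\neq0$ for all nonzero $l\in E$.

The polynomial $P(l(c)z)$ depends $\F_q$-linearly on $l\in E$. So there is a unique $Q\in\Fs[z]^2$ such that
\begin{equation}\label{eq:Q}
l\bigl(Q(z)\bigr)=P\bigl(l(c)z\bigr)\qquad\text{for all } l\in E .
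\end{equation}
The space $E$ is $\G$-stable, and $P$ and $c$ are defined over $F$. Hence every conjugate of $Q$ also satisfies~(\ref{eq:Q}), and by uniqueness $Q\in F[z]^2$. Let $\f:\P^1_F\to\P^1_F$ be the morphism defined by $Q$.

The roots of $l_i(Q)$ form the set $l_i(c)^{-1}V$. These two sets differ by the choice of $c$, so $l_1(Q)/l_0(Q)$ is not constant. Its derivative is
$$\lambda_0\,\frac{l_1(c)\,l_0(Q)-l_0(c)\,l_1(Q)}{l_0(Q)^2}\neq0 .$$
Thus $\f$ is non constant and separable.

For every nonzero $l\in E$ the polynomial $l(Q)$ has degree $q^r$ and a simple zero at $z=0$. The ratio of any two of these polynomials is therefore finite and nonzero at $0$ and at $\infty$. So no nonzero element of $E$ vanishes at $\f(0)$ or at $\f(\infty)$, and these two points are not in $B$.

Now let $\f(z_0)=b\in B$, so that $z_0\in\overline F\setminus\{0\}$. Let $l\in E$ be a nonzero form vanishing at $b$. Then $l(Q(z_0))=0$, whether or not $Q(z_0)$ is the zero vector. By~(\ref{eq:Q}) the element $w=l(c)z_0$ belongs to $V\setminus\{0\}$. In particular $z_0\in\Fs$.

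If $g\in\G$ fixes $z_0$, then it fixes $b$. So $g(l)$ is an element of $E$ proportional to $l$, that is $g(l)\in\F_q^*\,l$. This gives $g(w)\in\F_qw$, and $g$ is harmless by~(\ref{eq:key}). Hence $z_0$ is good.
\end{proof}

We turn to case (b). Here we need the field to be perfect.

\begin{pro}\label{pro:lines}
Assume that $F$ is perfect and let $u\in F\setminus\Fb$. Then every finite subset $B$ of $\{\alpha+\beta u\mid\alpha,\beta\in\Fb\}\cup\{\infty\}$ satisfies $(\dag)$.
\end{pro}

\begin{proof}
Choose $q$ such that, for each $\alpha+\beta u\in B$, both roots of $x^2-\beta x-\alpha$ lie in $\F_q$. Then also $\alpha,\beta\in\F_q$. Given $L$ and $m$, take $P$ and $V$ from Proposition~\ref{pro:additive}.

Consider the subgroup
$$\{(v_0,v_1)\mid P(v_1)=uP(v_0)\}\subset\Ga^2 .$$
It is smooth of dimension one, since $\lambda_0\neq0$. Its identity component is a smooth connected unipotent group of dimension one over a perfect field. Hence it is $F$-isomorphic to $\Ga$, \cite[Corollary 15.5]{Bo}. We obtain additive polynomials $v_0(z),v_1(z)\in F[z]$ that define a closed embedding $\Ga\to\Ga^2$ and satisfy
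\begin{equation}\label{eq:mu}
P(v_0)=\mu,\qquad P(v_1)=u\mu
\end{equation}
for some $\mu\in F[z]$. They have the following properties.
\begin{itemize}
\item[i)] The only common root of $v_0$ and $v_1$ is $z=0$.
\item[ii)] Their linear terms are $\epsilon z$ and $u\epsilon z$ respectively, with $\epsilon\neq0$.
\item[iii)] They have the same degree. The ratio $\rho$ of the leading coefficient of $v_1$ to that of $v_0$ satisfies $\rho^{q^r}=u$.
\end{itemize}
Indeed, the embedding gives i) and shows that the linear terms are not both zero. The rest follows by comparing lowest and highest terms in $P(v_1)=uP(v_0)$.

Define
$$\f(z)=\frac{P\bigl(v_1^2/v_0\bigr)}{P(v_0)}\in F(z).$$
By ii) we have $\f(0)=u^2$, and by iii) we have $\f(\infty)=\rho^{2q^r}=u^2$. Since $u$ is transcendental over $\F_p$, this value is not in $B$.

We claim that $\f$ is not constant. Otherwise $P(v_1^2/v_0)=u^2\mu$. As $P$ is monic, $v_1^2/v_0$ is then integral over $F[z]$, and so it is a polynomial. By i) the only root of $v_0$ is then $0$, and by ii) this root is simple. Thus $v_0=\epsilon z$. By ii) and iii) we get $v_1=u\epsilon z$ and $u^{q^r}=u$. This contradicts $u\notin\Fb$.

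Now let $\f(z_0)=b\in B$, so that $z_0\in\overline F\setminus\{0\}$. By~(\ref{eq:key}) it is enough to show that $F(z_0)$ contains a nonzero element of $V$. In the rest of the proof all functions are evaluated at $z_0$.

Assume first that $\mu=0$. Then $v_0$ and $v_1$ are in $V$ by~(\ref{eq:mu}), and one of them is nonzero by i).

Assume next that $\mu\neq0$. Then $v_0\neq0$ and $\f(z_0)$ is finite, so $b=\alpha+\beta u$. Write $x^2-\beta x-\alpha=(x-c_1)(x-c_2)$ with $c_1,c_2\in\F_q$, and put
$$w=\frac{v_1^2}{v_0}-\beta v_1-\alpha v_0=\frac{(v_1-c_1v_0)(v_1-c_2v_0)}{v_0}\in F(z_0).$$
By the $\F_q$-linearity of $P$ and~(\ref{eq:mu}),
$$P(w)=\bigl(\f(z_0)-\beta u-\alpha\bigr)\mu=0,\qquad P(v_1-c_iv_0)=(u-c_i)\mu\neq0 .$$
The first equality shows that $w\in V$. The second shows that neither factor $v_1-c_iv_0$ vanishes, so $w\neq0$.
\end{proof}

\begin{remark}
The group used above has an analogue when $B$ spans an $\Fb$-vector space of any dimension. The restriction to dimension two enters through the factorization of $w$ into $\F_q$-linear forms, which prevents $w$ from vanishing. We do not know a substitute for it in higher dimension.
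\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the perfect closure of $K$. Then $B$ is a finite $\G$-stable subset of $\P^1(\Fs)$. In case (a), which includes case (b) with $u\in\Fb$, it satisfies $(\dag)$ by Proposition~\ref{pro:constant}. In case (b) with $u\notin\Fb$ it satisfies $(\dag)$ by Proposition~\ref{pro:lines}. Hence $T$ is unirational by Proposition~\ref{pro:reduction}~i). For the last assertion apply Proposition~\ref{pro:constant} with $F=K$, and then Proposition~\ref{pro:reduction}~ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let $W$ be the blow up of $\P^2$ at $o=[0,0,1]$, with the pencil of lines through $o$. Put $s=x/y$ and $t=z/y$. Then $t$ is a coordinate on the generic member, and the exceptional curve is $t=\infty$. The restriction of $\pi$ over $\P^2\setminus\{o\}$ is a Severi--Brauer bundle over $W$. It degenerates along the union of the exceptional curve and the strict transform of $\Delta$.

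Lines through $o$ are members of the pencil and do not contribute to $B$. Any other line defined over $\Fb$ has equation $t=\alpha+\beta s$ with $\alpha,\beta\in\Fb$. So in the first case condition (b) holds with $u=s$.

In the second case $B$ consists of $\infty$ and the roots of $t^e=f(s,1)/g(s,1)$. Let $\theta$ be one of these roots. The map $t\mapsto t/\theta$ sends all of them to roots of unity, so condition (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $f(x,y)$ be a square free form of degree $d$ not divisible by $y$. Take
$$\Delta=\{z^d=f\}\ \text{ if } p\nmid d,\qquad \Delta=\{z^{d-1}y=f\}\ \text{ if } p\mid d .$$
The derivative in $z$ shows that a singular point of $\Delta$ lies on $z=0$ or, in the second case, equals $o$. The points on $z=0$ are smooth because $f$ is square free, and at $o$ the derivative in $y$ is nonzero. So $\Delta$ is smooth.

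In both cases the exponent of $z$ is prime to $p$. Hence the set $B$ in the previous proof consists of separable points. The Brauer class of a conic bundle is killed by $2$, so $T$ is separably unirational by Theorem~\ref{thm:main}. Finally, in characteristic $\neq2$ a standard conic bundle over $\P^2$ with discriminant of degree at least $6$ is not rational, \cite[Th\'eor\`eme 4.9]{Be}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
Spread out $\pi$, together with the equations of the lines or the form $f$, over a finitely generated subring of $\mathbb C$. Invert an element of this ring so that the geometric fibers of the model are integral, the linear forms or $f$ have nonzero reductions, and $\pi$ is a smooth conic bundle over the complement of $\Delta$. The residue fields at closed points are finite. So Corollary~\ref{cor:plane}, with $k=\Fb$, applies to every geometric fiber over a closed point.
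\end{proof}

\end{document}
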